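\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{assu}[prop]{Assumption}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\bbA{\mathbb{A}}
\def\bbE{\mathbb{E}}
\def\bbG{\mathbb{G}}
\def\bbL{\mathbb{L}}
\def\sO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\fC{\mathfrak{C}}
\def\virt{^{\mathrm{vir}}}
\def\redd{\mathrm{red}}
\def\res{\mathrm{res}}
\def\sqe{\sqrt{e}}
\def\sqh{\sqrt{h}}
\def\he{\hat{e}}
\def\gys{\sqrt{0}^{\,!}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{Spec}
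\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Localizing DT4 virtual classes in cobordism]{Localizing DT4 virtual classes by arbitrary cosections in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Park localized the Oh-Thomas virtual cycle by an isotropic cosection in Chow theory and K-theory. For other intersection theories their theorem rests on two hypotheses, and they asked whether one of them, Fulton's conjecture, holds in algebraic cobordism. We prove this conjecture for every oriented Borel-Moore homology theory and dispense with the other hypothesis. We then localize the virtual class in algebraic cobordism, with $2$ inverted, by an arbitrary cosection, which need not be isotropic or everywhere defined. For a surjective cosection $\sigma$, we prove a residue formula which expresses the virtual class as $-\frac12$ times a reduced class on the locus $\sigma^2=0$. Examples show that the coefficient ring is optimal and that a non-isotropic cosection does not in general localize the virtual cycle to its zero locus.
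\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Sheaves on a Calabi-Yau 4-fold are counted by integration over a virtual cycle of their moduli space $X$. This cycle was constructed in homology by Borisov-Joyce \cite{BJ}, and in Chow theory and K-theory by Oh-Thomas \cite{OT}. Kiem-Park \cite[Theorems 8.2 and 8.12]{KP} proved that an \emph{isotropic} cosection $\sigma$ localizes it to the locus $X(\sigma)$ where $\sigma:Ob_X\to\sO_X$ is not surjective, and that it vanishes when $\sigma^2$ is a nonzero constant. They extended these results to intersection theories satisfying two hypotheses \cite[Assumption 10.6]{KP}. The first is descent along all proper surjections. The second, called Fulton's conjecture, compares the Euler classes of two maximal isotropic subbundles. Whether the second holds in the universal theory, algebraic cobordism, was left as \cite[Question 10.10]{KP}.

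Our goal is to remove both hypotheses together with the isotropy of $\sigma$. Let $\Omega_*$ denote algebraic cobordism with $2$ inverted. Let $X$ be a quasi-projective Deligne-Mumford stack with an oriented symmetric obstruction theory whose intrinsic normal cone $\fC_X$ is isotropic. Let $\sigma$ be \emph{any} cosection, defined on an open substack $U\subset X$, and let $\sigma^\vee$ be the dual section of $Ob_X|_U$. We put
\begin{equation}\label{locus}
Z(\sigma)=(X-U)\ \cup\ \{x\in U\mid \sigma^\vee(x)\in\fC_X\}\ \cup\ \partial\{\sigma^2=0\},
\end{equation}
where $\partial$ denotes the boundary in the Zariski topology of $U$. We construct a virtual class $[X]\virt\in\Omega_{vd}(X)$ and a deformation invariant localized class (cf. Theorem \ref{main})
\begin{equation}\label{intro}
[X]\virt_\sigma\in\Omega_{vd}(Z(\sigma)),\qquad \imath_*[X]\virt_\sigma=[X]\virt .
\end{equation}
By universality, these give classes in every intersection theory in which $2$ is invertible. If $U=X$ and $\sigma$ is isotropic, then $Z(\sigma)\subset X(\sigma)$ and \eqref{intro} lifts the classes of Kiem-Park. If $U=X$ and $\sigma^2$ is nowhere zero, then $Z(\sigma)$ is empty. Thus \eqref{intro} contains both of their theorems. Along the way we answer their question affirmatively (cf. Theorem \ref{fulton}).

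When $\sigma$ is surjective on all of $X$, or more generally when $\sigma^\vee$ avoids $\fC_X$ everywhere, we prove the residue formula (cf. Theorem \ref{residue})
\begin{equation}\label{intro2}
[X]\virt=-\tfrac12\,\imath_*\mathrm{Res}(\sigma),\qquad \mathrm{Res}(\sigma)\in\Omega_{vd}(\{\sigma^2=0\}).
\end{equation}
If moreover $\sigma$ is isotropic, we get a reduced class $[X]\virt_\redd\in\Omega_{vd+1}(X)$.

One might hope that every cosection localizes the virtual class, with integer coefficients, to the points where it vanishes. This is false in three ways (cf. \S\ref{Sex}). The last term of \eqref{locus} cannot be omitted. The middle term cannot be replaced by the locus where $\sigma$ is zero on the obstruction space. Finally, no fixed power of $2$ makes all the classes $[X]\virt$ integral.

Fulton's conjecture was proved in Chow theory by Edidin-Graham \cite{EG} and in connective K-theory by Anderson \cite[Appendix B]{And}. Non-degenerate cosections were studied by Bae-Kool-Park \cite{BKP}. For projective $X$, Savvas \cite{Sav} localized the Borisov-Joyce class in singular homology by partially defined cosections which are either isotropic or non-degenerate. For two-term obstruction theories, cosection localization is due to Kiem-Li \cite{KL}, the cobordism virtual class to Shen \cite{Shen}, and its localization to Kiem-Park \cite{KPv}. For isotropic $\sigma$, the middle term of \eqref{locus} is the auxiliary set $X(t)^\#$ of \cite[\S6]{KP}.

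\subsection{Key ideas}
Two maximal isotropic subbundles that share a subbundle of corank one differ by replacing a line bundle with its dual, so their Euler classes are easy to compare. On a smooth variety, any two maximal isotropic subbundles are joined by a chain of such moves after a birational modification. This proves Fulton's conjecture and leads to a square root Euler class $\sqe(F)$ for an $SO(2n)$-bundle $F$.

To localize $\sqe(F)$, we compactify the space of nonzero isotropic vectors of $F$ and the space of non-isotropic lines of $F$. The boundary consists of three copies of the quadric bundle of $F$, and we show that $\sqe(F)$ is the pushforward of an explicit class on the boundary (cf. Proposition \ref{key}). A section of either type avoids the boundary, and therefore localizes $\sqe(F)$.

We insert these classes into the blowup construction of \cite{KP}, applied to the cone of $X$. We also take from \cite[\S10]{KP} the normalization of Euler classes by $\sqh$.

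\subsection{The layout}
In \S\ref{Sop}, we set up a gluing lemma. In \S\ref{Ssq}, we prove Fulton's conjecture and construct $\sqe(F)$, which we localize in \S\ref{Sloc}. In \S\ref{Scone}, we define localized Gysin maps for isotropic cones. In \S\ref{Svir}, we prove \eqref{intro} and \eqref{intro2}. The examples are in \S\ref{Sex}.

\subsection{Convention and notation}
As in \cite{KP}, schemes and Deligne-Mumford stacks are quasi-projective over $\CC$, except in Remark \ref{sep}. We write $\PP V$ for the bundle of lines in $V$ and $e(V)$ for the top Chern class.

The orientation of an $SO(2n)$-bundle $F$ assigns a locally constant sign $\epsilon(\Lambda)$ to each maximal isotropic subbundle $\Lambda$. Two maximal isotropic subspaces meeting in dimension $n-1$ have opposite signs. For an isotropic subbundle $K$, we put $F_K=K^\perp/K$, oriented by $\epsilon(\Lambda/K)=\epsilon(\Lambda)$. The image in $F_K$ of a section $t$ of $K^\perp$ is denoted by $t_K$.

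\section{Operations in algebraic cobordism}\label{Sop}

In this section, we list the facts on cobordism that we need and deduce a gluing lemma.

Let $\Omega^\ZZ_*$ be the algebraic cobordism of Levine-Morel, $\Omega_*=\Omega_*^\ZZ[1/2]$ and $R=\Omega_*(\spec\CC)$. We use the following from \cite{LM} (see also \cite[\S2]{KPv}). The theory $\Omega^\ZZ_*$ is universal among oriented Borel-Moore homology theories. It has projective pushforwards, refined pullbacks $g^!$ along lci morphisms and Chern classes, with the usual compatibilities. The excess intersection formula, the projective bundle formula and the right exact excision sequence hold. Pullback to a torsor under a vector bundle is an isomorphism. The group $\Omega^\ZZ_*(Y)$ is generated by the classes of projective morphisms from smooth varieties. It depends only on $Y_\redd$, so in \S\S\ref{Sop}--\ref{Scone} we freely replace schemes by their reductions.

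If $\rho:\widetilde Y\to Y$ is projective and is an isomorphism over the complement of a closed subset $Z$, then the blowup sequence
\begin{equation}\label{blow}
\Omega_*(\rho^{-1}Z)\lra\Omega_*(\widetilde Y)\oplus\Omega_*(Z)\lra\Omega_*(Y)\lra0
\end{equation}
is exact (\cite[Lemma 7.9]{Vi}, \cite{GK}). By \cite{Jou}, every scheme has a torsor under a vector bundle whose total space is affine. We call it a \emph{Jouanolou torsor}.

\begin{defi}
Let $A$ and $A'$ be $T$-schemes. An \emph{operation} $A\Rightarrow A'$ over $T$ is a family of $R$-linear maps
\[\Omega_*(A\times_TT')\lra\Omega_*(A'\times_TT'),\]
one for each $T$-scheme $T'$, which commute with projective pushforwards and refined lci pullbacks in the variable $T'$, and with Chern classes of bundles on $T'$.
\end{defi}

An operation over $T$ restricts to an operation over any $T$-scheme.

\begin{lemm}\label{glue}
Consider operations from $A$ to $A'$, or between their base changes.
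\begin{enumerate}
\item If $J\to T$ is a torsor under a vector bundle, every operation over $J$ is the restriction of a unique operation over $T$. In particular, an operation over $T\times\bbA^1$ has the same restriction to $T\times\{0\}$ and $T\times\{1\}$.
\item Let $\rho:\widetilde T\to T$ be projective and an isomorphism away from a closed subset $\imath:Z\to T$. Operations $\tilde c$ over $\widetilde T$ and $c_Z$ over $Z$ which agree over $\rho^{-1}Z$ are the restrictions of a unique operation over $T$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $c$ be the operation and $\pi:T'\times_TJ\to T'$ the projection. The only candidate is $(\pi^*)^{-1}c\,\pi^*$, which is an operation over $T$. If $T'$ is a $J$-scheme, its graph $\gamma$ is a section of $\pi$ and a $J$-morphism. Hence the candidate equals $\gamma^!c\,\pi^*=c\,\gamma^!\pi^*=c$.

(2) By \eqref{blow} for $A\times_TT'$, the rule $\rho_*\alpha+\imath_*\beta\mapsto\rho_*\tilde c(\alpha)+\imath_*c_Z(\beta)$ is well defined and is the only candidate. It is an operation since $\rho_*$ and $\imath_*$ commute with the three kinds of maps involved. If $T'$ is a $\widetilde T$-scheme, we may take $\beta=0$ and obtain $\alpha$ by pushing forward along the graph $T'\to T'\times_T\widetilde T$. So the rule restricts to $\tilde c$, and likewise to $c_Z$.
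\end{proof}

\section{Square root Euler class}\label{Ssq}

In this section, we prove Fulton's conjecture and construct $\sqe(F)$ in $\Omega_*$.

Define a power series $h(x)=1+\cdots$ by writing the inverse in the formal group law as $\bar x=-h(x)x$. Then $h(\bar x)=h(x)^{-1}$. Let $h(V)$ and, when $2$ is invertible, $\sqh(V)$ be the multiplicative characteristic classes of $h$ and of its square root with constant term $1$. Put
\[\he(V)=\sqh(V)\,e(V).\]

\subsection{Fulton's conjecture}

\begin{theo}\label{fulton}
Let $\cH_*$ be an oriented Borel-Moore homology theory. Let $\Lambda$ and $\Lambda'$ be maximal isotropic subbundles of an $SO(2n)$-bundle $F$ on a scheme $Y$. Then $e(\Lambda')=u\circ e(\Lambda)$ for an automorphism $u$ of $\cH_*(Y)$. If $2$ is invertible in $\cH_*(\spec\CC)$, then
\begin{equation}\label{ful}
\epsilon(\Lambda)\,\he(\Lambda)=\epsilon(\Lambda')\,\he(\Lambda'):\cH_*(Y)\lra\cH_{*-n}(Y).
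\end{equation}
\end{theo}

\begin{proof}
First let $Y$ be smooth and connected and $\cH_*=\Omega^\ZZ_*$. Over the function field of $Y$ there is a chain $\Lambda=\Lambda_0,\dots,\Lambda_m=\Lambda'$ of maximal isotropic subspaces such that each $K_i=\Lambda_{i-1}\cap\Lambda_i$ has dimension $n-1$. Indeed, if $\Lambda_{i-1}\ne\Lambda'$, pick $v\in\Lambda'-\Lambda_{i-1}$ and let $\Lambda_i=(\Lambda_{i-1}\cap v^\perp)+\langle v\rangle$. This enlarges the intersection with $\Lambda'$.

The chain is a rational section of a product of Grassmann bundles. Resolving the closure of its image gives a projective birational $g:W\to Y$, with $W$ smooth, on which all $K_i$ and $\Lambda_i$ extend to isotropic subbundles. The isotropic lines in $F_{K_i}$ form an \'etale double cover of $W$. So the lines $L_i=\Lambda_{i-1}/K_i$ and $\Lambda_i/K_i$ are distinct everywhere, and hence dual to each other. By the Whitney formula, $e(\Lambda_i)=-h(L_i)e(\Lambda_{i-1})$. Thus
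\[g^*e(\Lambda')=(-1)^mw\cdot g^*e(\Lambda),\qquad w=\textstyle\prod_ih(L_i),\quad (-1)^m=\epsilon(\Lambda)\epsilon(\Lambda').\]
The classes $g_*1$ and $g_*w$ restrict to $1$ on a dense open subset. By the generalized degree formula \cite[Theorem 4.4.7]{LM}, they are congruent to $1$ modulo the ideal generated by classes of positive codimension. This ideal is nilpotent, so both classes are units. The projection formula now gives $e(\Lambda')=u\,e(\Lambda)$ with $u=(-1)^mg_*w/g_*1$.

After inverting $2$ we have $h(L_i)=\sqh(\Lambda_{i-1})/\sqh(\Lambda_i)$. So $w$ is the pullback of $\sqh(\Lambda)/\sqh(\Lambda')$, and $u=(-1)^m\sqh(\Lambda)/\sqh(\Lambda')$. This is \eqref{ful}.

For general $Y$ and $\cH_*$, we pass to a Jouanolou torsor and assume that $Y$ is affine and connected. Then $F$ is the hyperbolic bundle $\Lambda\oplus\Lambda^\vee$, and $\Lambda$ is pulled back from the universal bundle $S$ of a Grassmannian. Let $M$ be the smooth scheme of maximal isotropic subspaces in the fibers of $S\oplus S^\vee$. The triple $(F,\Lambda,\Lambda')$ is pulled back along a morphism $Y\to M$, whose graph $\Gamma:Y\to Y\times M$ is a regular immersion. By universality, the ring $\Omega^\ZZ_*(M)$ acts on $\cH_*(Y)$ by $b\cdot\xi=\Gamma^*(\xi\times b)$. The Chern classes of a bundle on $M$ act as those of its pullback. So both assertions follow from the smooth case.
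\end{proof}

\subsection{The square root Euler class}
Let $Q\subset\PP F$ be the quadric bundle of isotropic lines and $L\subset F$ the tautological line bundle. We adapt the splitting of \cite{EG}, which replaces the descent hypothesis of \cite{KP}.

\begin{lemm}\label{split}
There are a smooth projective morphism $p:G\to Y$, a full flag of isotropic subbundles of $p^*F$, and an operation $\lambda:Y\Rightarrow G$ over $Y$ with $p_*\lambda=\id$. In particular, $p_*$ is surjective after every base change.
\end{lemm}

\begin{proof}
By induction on $n$, passing from $F$ to $F_L$, it suffices to find $\lambda$ for $p:Q\to Y$. Let $\pi:\PP F\to Y$ be the projection, $x=c_1(\sO(1))$ and
\[u=p_*x^{2n-2}p^*=\pi_*x^{2n-2}c_1(\sO(2))\pi^*.\]
We have $c_1(\sO(2))\equiv2x$ modulo $x^2$. Where $F$ is trivial as a vector bundle, $x^{2n}=0$ and $\pi_*x^{2n-1}\pi^*=\id$, so $u=2$. Choose closed subsets $Y=Y_0\supset\cdots\supset Y_m=\emptyset$ with $F$ trivial on each $Y_i-Y_{i+1}$. By excision, $u-2$ takes classes supported over $Y_i$ to classes supported over $Y_{i+1}$. Hence $(u-2)^m=0$ and $u$ is invertible. Take $\lambda=x^{2n-2}p^*u^{-1}$.
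\end{proof}

\begin{prop}\label{sqe}
There is a unique operation $\sqe(F):Y\Rightarrow Y$ which restricts to $\epsilon(\Lambda)\he(\Lambda)$ over every $Y$-scheme on which $F$ has a maximal isotropic subbundle $\Lambda$. For an isotropic subbundle $K$, we have
\begin{equation}\label{red0}
\sqe(F)=\he(K)\,\sqe(F_K).
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda_G$ be the maximal member of the flag on $G$ and put $\sqe(F)=p_*\,\epsilon(\Lambda_G)\he(\Lambda_G)\,\lambda$. It has the required property by \eqref{ful} and $p_*\lambda=\id$. It is unique since $p_*$ is surjective. For the same reason, in proving \eqref{red0} we may assume that $F_K$ has a maximal isotropic subbundle $\Lambda/K$. Then \eqref{red0} is the formula $\he(\Lambda)=\he(K)\he(\Lambda/K)$.
\end{proof}

\section{Localized square root Euler class}\label{Sloc}

In this section, we localize $\sqe(F)$ by sections that need not be isotropic or everywhere defined.

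\subsection{The boundary class}
Consider the smooth projective $Y$-scheme
\[P=P(F)=P'\sqcup\PP F,\qquad P'=\PP(L|_Q\oplus\sO_Q).\]
It contains three disjoint Cartier divisors isomorphic to $Q$, namely
\[D_1=\PP(\sO_Q)\subset P',\qquad D_{-1}=\PP(L|_Q)\subset P',\qquad D_{-2}=Q\subset\PP F.\]
The normal bundle of $D_k$ is $L^k$. Let $\jmath:D\to P$ be their union. Then $P'-D$ is the space of nonzero isotropic vectors, via $v\mapsto[v:1]$, and $\PP F-D$ is the space of non-isotropic lines.

Let $[k](x)=kx+\cdots$ denote multiplication by $k$ in the formal group law. For $k=1,-1,-2$, the quotient $\nu_k(x)=x\sqrt{h(x)}/[k](x)$ lies in $R[[x]]$ and has constant term $1/k$. Let $\nu$ be the class on $D$ which equals $\nu_k(c_1(L))$ on $D_k$. Since $L$ is isotropic on $D$, we can define an operation over $P$ by
\[\res_F=\nu\,\sqe(F_L)\,\jmath^!:P\Rightarrow D .\]

\begin{prop}\label{key}
We have $\jmath_*\circ\res_F=\sqe(F)$ as operations over $P$.
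\end{prop}

\begin{proof}
By Lemma \ref{split} and a Jouanolou torsor, we may assume that $Y$ is affine and that $F$ has a full isotropic flag. Then $F$ is an orthogonal sum $\bigoplus_{i=1}^n(L_i\oplus L_i^{-1})$ with each $L_i$ globally generated. So it suffices to treat $Y=Y_N=(\PP^N)^n$, with $L_i$ the hyperplane bundle of the $i$-th factor.

Now $P$ is smooth. An operation $c:P\Rightarrow P$ over $P$ is determined by $c(1)$. Indeed, any morphism $a:W\to P$ from a smooth variety is lci, so $c[W]=a^!c(1)$, and the pushforwards of such classes $[W]$ generate. We must therefore prove the vanishing of
\[\delta=\jmath_*(\nu\,\sqe(F_L))-\sqe(F)\ \in\ \Omega_*(P).\]

We claim that $\jmath_*\nu=\he(L)$. On $\PP F$ this holds because $\sO(Q)=L^{-2}$. On $P'$, let $N_1=\sO(D_1)$ and $N_{-1}=\sO(-D_{-1})$. Then $L=N_1\otimes N_{-1}$ and $N_k|_{D_k}=L$, so $\jmath_*\nu=\he(N_1)+\he(N_{-1})$. This equals $\he(L)$ since $c_1(N_1)c_1(N_{-1})=0$.

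On $P'$ the line bundle $L$ is isotropic everywhere, so the claim and \eqref{red0} give $\delta=0$. On $\PP F$, the claim and \eqref{red0} over $Q$ give
\[\he(L)\,\jmath_*(\nu\,\sqe(F_L))=\jmath_*(\nu\,\sqe(F))=\he(L)\,\sqe(F).\]
Hence $c_1(L)\delta=0$ and so $e(F)\delta=e(F/L)c_1(L)\delta=0$. By the projective bundle formula, $\delta=\sum_{j<2n}a_{j,N}\,c_1(\sO(1))^j$ for unique elements
\[a_{j,N}\in\Omega_*(Y_N)=R[y_1,\dots,y_n]/(y_1^{N+1},\dots,y_n^{N+1}).\]
The classes $\delta$ are compatible with pullback along the linear inclusions $Y_N\subset Y_{N+1}$. So for each $j$ the $a_{j,N}$ define a power series $a_j\in R[[y_1,\dots,y_n]]$. It is annihilated by $e(F)$, which is a unit times $(y_1\cdots y_n)^2$. Therefore $a_j=0$ and $\delta=0$.
\end{proof}

\subsection{Localization by an admissible section}

\begin{defi}
Let $Z\subset Y$ be closed. A section $t$ of $F$ over $Y-Z$ is \emph{admissible} if it vanishes nowhere and the zero set of $t^2$ is open in $Y-Z$.
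\end{defi}

An admissible section defines a section $[t]:Y-Z\to P-D$, given by $[t:1]\in P'$ where $t^2=0$ and by $\langle t\rangle\in\PP F$ where $t^2\neq0$. Let
\[\widetilde Y=[t](Y-Z)\ \cup\ P|_Z .\]
This is closed in $P$. The projection $\rho:\widetilde Y\to Y$ is projective and is an isomorphism over $Y-Z$. Moreover $\widetilde Y\cap D$ lies over $Z$, so $\res_F$ followed by pushforward is an operation $\widetilde Y\Rightarrow\rho^{-1}Z$ over $\widetilde Y$.

\begin{theo}\label{loc}
There is a unique operation $\sqe(F,t):Y\Rightarrow Z$ which restricts to $\res_F$ over $\widetilde Y$ and to $\sqe(F)$ over $Z$. It has the following properties.
\begin{enumerate}
\item It is compatible with base change and with enlarging $Z$. In particular, its pushforward to $Y$ is $\sqe(F)$.
\item If $K$ is an isotropic subbundle orthogonal to $t$ and $t_K$ is admissible, then
\begin{equation}\label{red1}
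\sqe(F,t)=\he(K)\,\sqe(F_K,t_K).
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
The two operations agree over $\rho^{-1}Z$ by Proposition \ref{key}, so Lemma \ref{glue} (2) applies.

(1) The formation of $\widetilde Y$ and $\res_F$ commutes with base change. Enlarging $Z$ enlarges $\widetilde Y$. So the two operations in question agree over the original $\widetilde Y$ and $Z$, and hence over $Y$.

(2) By Lemma \ref{glue} (1) we may assume that $Y$ is affine. Choose an orthogonal splitting $F=(K\oplus K^\vee)\oplus F_K$ and write $t=k+t_K$ with $k$ a section of $K$. The section $zk+t_K$, with $z\in\bbA^1$, is admissible on $(Y-Z)\times\bbA^1$. By Lemma \ref{glue} (1) again, we may assume that $k=0$.

Then $[t]$ takes values in $P(F_K)\subset P(F)$. The divisor $D$, the line bundle $L$ and the class $\nu$ for $F$ restrict to those for $F_K$. By \eqref{red0} for $K\subset F_L$, we get $\res_F=\he(K)\res_{F_K}$ over $P(F_K)$. Thus \eqref{red1} holds over the scheme $\widetilde Y$ formed from $F_K$. It holds over $Z$ by \eqref{red0}, and hence over $Y$.
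\end{proof}

\begin{rema}\label{cmp}
Suppose that $t$ is an isotropic section on all of $Y$ with zero scheme $Z$. On the blowup of $Y$ along $Z$, with exceptional divisor $E$, it is a section of the isotropic subbundle $\sO(E)$. This defines a morphism to $P'-D_{-1}$ which lands in $\widetilde Y$ and pulls $D_1$ back to $E$. As $\nu_1=\sqh$, the operation $\sqe(F,t)$ sends a class $\alpha$ on the blowup to $\sqh(L)\sqe(F_L)(E\cdot\alpha)$. So in this case it is given by the formula of \cite[Definitions 4.1, 10.1 and 10.13]{KP}.
\end{rema}

\section{Localized Gysin map for isotropic cones}\label{Scone}

In this section, we pass from square root Euler classes to Gysin maps.

Let $F$ be an $SO(2n)$-bundle on a scheme $T$. An \emph{isotropic cone} is a closed subset $C\subset F$ of isotropic vectors which contains the zero section and is stable under scaling. Let $g:T'\to T$ be projective, $V\subset g^*F$ a subbundle whose fibers lie in $C$, and $\alpha\in\Omega_*(T')$. We write
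\[\langle V,\alpha\rangle\in\Omega_*(C)\]
for the class obtained by pulling $\alpha$ back to $V$ and pushing it forward to $C$.

\begin{defi}
An admissible section $t$ of $F$ over $T-Z$ is \emph{adapted} to $C$ if $t(x)\perp C_x$ and $t(x)\notin C_x$ for all $x\in T-Z$.
\end{defi}

In this case $t_V$ is an admissible section of $F_V$ for every $V$ as above.

\begin{prop}\label{gys}
If $t$ is adapted to $C$, there is a unique operation $\gys_{F,t}:C\Rightarrow Z$ over $T$ such that, after every base change,
\begin{equation}\label{gen}
\gys_{F,t}\langle V,\alpha\rangle=g_*\big(\sqh(V)\,\sqe(F_V,t_V)\,\alpha\big).
\end{equation}
It is compatible with enlarging $Z$ and with pushforward from subcones.
\end{prop}

When $Z=T$ there is no section, and we write $\gys_F$.

\begin{proof}
Let $p:\PP C\to T$ be the projectivization. The total space of $L$ over $\PP C$ is projective over $C$ and isomorphic to it away from the zero section. By \eqref{blow} and homotopy invariance, $\Omega_*(C)$ is the quotient of $\Omega_{*-1}(\PP C)\oplus\Omega_*(T)$, via $(\alpha,\beta)\mapsto\langle L,\alpha\rangle+\langle0,\beta\rangle$, by the relations
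\[\langle L,c_1(L)\gamma\rangle=\langle0,p_*\gamma\rangle,\qquad\gamma\in\Omega_*(\PP C).\]
Define $\gys_{F,t}$ on these generators by \eqref{gen}. The relations are respected because $\he(L)\sqe(F_L,t_L)=\sqe(F,t)$ by \eqref{red1}. The same construction applies after any base change and defines an operation. The compatibilities follow from the definition and Theorem \ref{loc} (1).

It remains to prove \eqref{gen} for all $V$. By compatibility with pushforwards, we may assume $T'=T$ and $C=V$. We then have to show that
\begin{equation}\label{lin}
\gys_{F,t}=\sqh(V)\,\sqe(F_V,t_V)\,0_V^!,
\end{equation}
where $0_V$ is the zero section. The excess intersection formula gives
\[0_V^!\langle L,\alpha\rangle=p_*(e(V/L)\alpha),\qquad 0^!_V\langle0,\beta\rangle=e(V)\beta .\]
So on these generators, \eqref{lin} follows from \eqref{red1} for $V/L\subset F_L$ and for $V\subset F$ respectively.
\end{proof}

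\begin{coro}\label{red2}
Let $C$ be invariant under translation by an isotropic subbundle $K$, and let $\pi:C\to C/K\subset F_K$ be the projection. Then
\[\gys_{F,t}\circ\pi^*=\sqh(K)\,\gys_{F_K,t_K}.\]
\end{coro}

\begin{proof}
The classes $\langle V/K,\alpha\rangle$ with $K\subset V\subset C$ generate $\Omega_*(C/K)$, and $\pi^*\langle V/K,\alpha\rangle=\langle V,\alpha\rangle$. Now apply \eqref{gen} to both sides.
\end{proof}

A cosection determines a section of $F$ only locally and up to an ambiguity, which we now allow for. Let $d:B\to F$ be a homomorphism of vector bundles with $C+d(B)\subset C$. We call a section $t$ of $\coker d$ over $T-Z$ \emph{adapted} if its local lifts to $F$ are adapted. Since $C$ is isotropic, $d(B)$ is contained in $C$ and orthogonal to $C$. So this condition does not depend on the lifts.

\begin{prop}\label{modB}
If $t\in H^0(T-Z,\coker d)$ is adapted, there is a unique operation $\gys_{F,t}:C\Rightarrow Z$ which restricts to $\gys_{F,\tilde t}$ over every $T$-scheme $T'$ on which $t$ has a lift $\tilde t\in H^0(T'-Z|_{T'},F)$. The compatibilities in Proposition \ref{gys} and Corollary \ref{red2} remain valid.
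\end{prop}

\begin{proof}
Two lifts are joined by an affine line of lifts. So they give the same operation by Lemma \ref{glue} (1).

Suppose first that $Z$ is the support of an effective Cartier divisor, and let $J\to T$ be a Jouanolou torsor. Then $J-Z|_J$ is affine, so $t$ has a lift there. The resulting operation descends to $T$ by Lemma \ref{glue} (1). If $t$ has a lift over $T'$, the two operations over $T'$ agree over $T'\times_TJ$, and hence agree.

In general, apply this to the blowup $\widetilde T$ of $T$ along $Z$. Over the exceptional divisor the empty section is a lift, so the operation restricts to $\gys_F$ there. By Lemma \ref{glue} (2), it glues with $\gys_F$ over $Z$. The required restriction to $T'$ is checked over $T'\times_T\widetilde T$ and $T'\times_TZ$.

By Lemma \ref{glue}, any identity of operations can be tested over $Z$ and over a Jouanolou torsor of $\widetilde T$, where lifts exist. This gives uniqueness and the last assertion.
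\end{proof}

\section{Cosection localized virtual classes}\label{Svir}

In this section, we prove the results stated in the introduction. The setting is that of \cite[Assumption 8.1]{KP}.

\begin{assu}\label{ass}
$X$ is a Deligne-Mumford stack with an oriented symmetric obstruction theory $\bbE^\bullet\to\bbL_X$, perfect of amplitude $[-2,0]$ and of even rank $2vd$, whose intrinsic normal cone is isotropic.
\end{assu}

This holds for a quasi-projective moduli space of stable sheaves on a Calabi-Yau 4-fold, once an orientation is given \cite[\S4]{OT}. By \cite[\S4]{OT} (see \cite[\S7]{KP}), the dual complex has a symmetric resolution
\begin{equation}\label{resol}
\bbE_\bullet\cong[B\xrightarrow{\ d\ }F\xrightarrow{\ d^\vee\ }B^\vee]
\end{equation}
in degrees $0,1,2$, where $F$ is an $SO(2n)$-bundle. Adding an acyclic summand to \eqref{resol} is compatible with the induced orientations. The cone $\fC_X$ embeds in $h^1/h^0(\bbE_\bullet)\subset[F/B]$, and
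\[C=\fC_X\times_{[F/B]}F\subset F\]
is an isotropic cone with $C+d(B)\subset C$.

We recall the class $[C]\in\Omega_{\rank B}(C)$ from \cite{Shen} and \cite[\S4]{KPv}. Embed $X$ in a smooth $M$. Extend $[M\times\bbG_m]$ to a class on the deformation space to the normal cone, and take its refined pullback along $\{0\}\to\bbA^1$. This gives a class on $C_{X/M}$. Since $C\times_{\fC_X}C_{X/M}$ is a torsor under a vector bundle over each of its factors, we get a class $[C]$. It is independent of $M$, and is the pullback of a class on $\fC_X$.

If $X$ is a stack, then $M$ can be taken to be a smooth quotient stack \cite{Kr}. It is approximated by schemes $M_i$, open in vector bundles over $M$, and for $A$ quasi-projective over $M$ one sets
\[\Omega_k(A)=\varprojlim_i\Omega_{k+\dim(M_i/M)}(A\times_MM_i)\]
as in \cite[\S3]{KPv}. Our operations commute with base change and lci pullbacks, so they act on this limit term by term. We therefore write the proofs for schemes.

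\subsection{Localization by an arbitrary cosection}
By a \emph{cosection} on an open substack $U\subset X$ we mean a section $\sigma$ of $h^{-1}(\bbE^\bullet)$ over $U$. Every morphism $\bbE_\bullet|_U\to\sO_U[-1]$ defines one, so this includes the cosections of \cite{KP}. By symmetry, $\sigma$ corresponds to a section $t=\sigma^\vee$ of
\[Ob_X=\ker d^\vee/\im d\ \subset\ \coker d\]
over $U$. Pairing with $t$ is a homomorphism $Ob_X|_U\to\sO_U$, and $\sigma^2=t^2$ is a function on $U$. The condition $\sigma^\vee(x)\in\fC_X$ means that $\tilde t(x)\in C_x$ for a local lift $\tilde t$. Thus \eqref{locus} defines a closed substack $Z(\sigma)$ which does not depend on \eqref{resol}.

Pairing with a local section $a$ of $\ker d^\vee$ is a cosection for the two-term perfect obstruction theory $[F^\vee\to B^\vee]$. So the cone reduction lemma of Kiem-Li \cite[Proposition 4.3]{KL} gives
\begin{equation}\label{cone}
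a(x)\perp C_x\quad\text{for every local section $a$ of $\ker d^\vee$.}
\end{equation}
By \eqref{cone} and \eqref{locus}, $t$ is adapted to $C$ over $X-Z(\sigma)$. Using Proposition \ref{modB}, we define
\begin{equation}\label{def}
[X]\virt=\sqh(B)^{-1}\,\gys_F[C],\qquad[X]\virt_\sigma=\sqh(B)^{-1}\,\gys_{F,t}[C].
\end{equation}

\begin{theo}\label{main}
Under Assumption \ref{ass}, let $\sigma$ be any cosection on an open substack $U\subset X$.
\begin{enumerate}
\item The classes $[X]\virt\in\Omega_{vd}(X)$ and $[X]\virt_\sigma\in\Omega_{vd}(Z(\sigma))$ do not depend on the resolution, and the inclusion $\imath:Z(\sigma)\to X$ satisfies
\[\imath_*[X]\virt_\sigma=[X]\virt .\]
\item They are deformation invariant in the sense of Lemma \ref{deform}.
\item The class $[X]\virt$ maps to the Oh-Thomas cycle. If $U=X$ and $\sigma$ comes from an isotropic morphism $\bbE_\bullet\to\sO_X[-1]$, then $Z(\sigma)\subset X(\sigma)$, and the pushforward of $[X]\virt_\sigma$ to $X(\sigma)$ maps to the localized classes of \cite[Theorems 8.2, 10.3 and 10.16]{KP} whenever those are defined.
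\end{enumerate}
\end{theo}

\begin{proof}
The pushforward formula is the compatibility with enlarging $Z(\sigma)$ to $X$. Independence of the resolution and (2) are Lemmas \ref{indep} and \ref{deform} below.

For (3), let $x\notin X(\sigma)$. Near $x$ there is a section $a$ of $\ker d^\vee$ with $a\cdot\tilde t=1$. By \eqref{cone}, $\tilde t(x)\notin C_x$. As $\sigma^2=0$, this shows $Z(\sigma)\subset X(\sigma)$.

By \cite[Lemma 7.4]{KP}, we may choose \eqref{resol} so that $t$ has a global lift. The blowup of $C_\redd$ along its zero section is the total space of $L$ over $\PP C$. Hence the formulas in \cite[Definitions 6.1 and 10.2, Theorem 10.14]{KP} are \eqref{gen} for $V=L$ and $V=0$, with the localized square root Euler classes of \cite{KP} in place of ours. These correspond to ours by Proposition \ref{sqe} and Remark \ref{cmp}. The same comparison without $t$ identifies the image of $[X]\virt$ with the cycle of \cite[Definition 7.6]{KP}, which is the Oh-Thomas cycle by \cite[Theorem 5.1]{KP}.
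\end{proof}

\begin{lemm}\label{indep}
The classes \eqref{def} are independent of the resolution \eqref{resol}.
\end{lemm}

\begin{proof}
We compare the operations $\sqh(B)^{-1}\gys_{F,t}$ on classes pulled back from $\fC_X$, and we may do so over a Jouanolou torsor $T\to X$.

Suppose first that we add an acyclic symmetric complex $[K\to F_0\to K^\vee]$ to a resolution over $T$. Then $K$ is maximal isotropic in $F_0$. The triple $(B,F,C)$ becomes $(B\oplus K,F\oplus F_0,C\times_TK)$, and $[C]$ is replaced by its pullback. By Corollary \ref{red2}, the classes do not change.

Now let $E_i=[B_i\xrightarrow{d_i}F_i\to B_i^\vee]$, $i=1,2$, be any two resolutions. Since $T$ is affine, their identification is represented by a chain map $f=(f_0,f_1,f_2):E_1\to E_2$, and $f^\vee f$ is homotopic to the identity. Averaging a homotopy with its transpose, we get $k:F_1\to B_1$ such that
\[f_2^\vee f_0-1=kd_1,\qquad f_1^\vee f_1-1=d_1k+k^\vee d_1^\vee .\]
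Let $E_3=E_2\oplus[B_1\to B_1\oplus B_1^\vee\to B_1^\vee]$, where the second summand is acyclic with hyperbolic middle term. Then
\[j=\big((f_0,-kd_1),\ (f_1,-k,d_1^\vee),\ (f_2,1)\big):E_1\lra E_3\]
is a chain map lifting $f$, and the two identities say that $j^\vee j=\id$. So $E_3$ is the orthogonal sum of $E_1$ and the acyclic complex $\ker j^\vee$. By the first case, both $E_1$ and $E_2$ give the same classes as $E_3$.
\end{proof}

Now let $X\to S$ be a morphism to a smooth scheme, and suppose that Assumption \ref{ass} holds for a relative obstruction theory $\bbE^\bullet\to\bbL_{X/S}$ and the cone $\fC_{X/S}$. Define $C$ and $Z(\sigma)$ using $\fC_{X/S}$, and $[C]$ using an embedding $X\subset M\times S$.

\begin{lemm}\label{deform}
Suppose that $t=\sigma^\vee$ is orthogonal to $C$ at all points of $U$. Then \eqref{def} defines a class $[X/S]\virt_\sigma\in\Omega_*(Z(\sigma))$. For each closed point $i_p:\{p\}\to S$, we have $Z(\sigma_p)\subset Z(\sigma)|_p$, and $i_p^![X/S]\virt_\sigma$ is the pushforward of $[X_p]\virt_{\sigma_p}$.
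\end{lemm}

The hypothesis holds when $\sigma$ is killed by the map $h^{-1}(\bbE^\bullet)\to\Omega_S|_X$. This is the assumption of \cite[Lemma 8.5]{KP}, and orthogonality is derived from it in the proof of that lemma.

\begin{proof}
The cone $C_p$ of $X_p$ is a subcone of $C|_p$, which gives the inclusion. The operation $\gys_{F,t}$ commutes with $i_p^!$, with pushforward from subcones and with enlarging $Z$. So it suffices to show that $i_p^![C]$ is the pushforward of $[C_p]$.

Let $\mathcal D\to\bbA^1$ and $\mathcal D_p\to\bbA^1$ be the deformation spaces of $X\subset M\times S$ and $X_p\subset M$. Let $\xi$ and $\xi_p$ be classes on them which extend the fundamental classes over $\bbG_m$. The scheme $\mathcal D_p$ is closed in $\mathcal D|_p$, and the two agree over $\bbG_m$. By excision, $i_p^!\xi-\xi_p$ comes from the fiber over $0$, so it is killed by the refined pullback $0^!$ along $\{0\}\to\bbA^1$. Hence $i_p^!0^!\xi=0^!i_p^!\xi=0^!\xi_p$, as required.
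\end{proof}

\begin{rema}\label{sep}
We have not removed quasi-projectivity in cobordism. In rational Chow theory it can be removed by the method of \cite[Appendix A]{Park}. Let $X$ be any separated Deligne-Mumford stack of finite type, and $T\to X$ a proper surjection from a quasi-projective scheme. By the Kimura sequence used there, $A_*(\fC_X)_\QQ$ is the coequalizer of the two pushforwards from $A_*(\fC_X|_{T\times_XT})_\QQ$ to $A_*(\fC_X|_T)_\QQ$. The operations $\sqh(B)^{-1}\gys_{F,t}$ over $T$ and $T\times_XT$ are $R$-linear, so they act on $A_*\otimes\QQ=\Omega_*\otimes_R\QQ$. They commute with both pushforwards by the proof of Lemma \ref{indep}. We thus get a map $A_*(\fC_X)_\QQ\to A_*(Z(\sigma))_\QQ$, and the image of $[\fC_X]$ is a localized virtual cycle.
\end{rema}

\subsection{Reduced virtual classes and the residue formula}
Suppose now that $U=X$ and
\begin{equation}\label{avoid}
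\sigma^\vee(x)\notin\fC_X\quad\text{for all }x\in X.
\end{equation}
By \eqref{cone}, this holds if $\sigma:Ob_X\to\sO_X$ is surjective. Let $\imath:X_0\to X$ be the zero locus of $\sigma^2$, and let $0^!:\Omega_*(C)\to\Omega_{*-1}(C|_{X_0})$ be the refined pullback along $\{0\}\to\bbA^1$ defined by $\sigma^2:X\to\bbA^1$.

On a Jouanolou torsor, choose a lift of $t$, again denoted by $t$. Over $X_0$ it spans an isotropic line subbundle, with reduction $F_t=t^\perp/t$. The linear projection $r:C_\redd|_{X_0}\to F_t$ is defined by \eqref{cone}. It is finite, since by \eqref{avoid} the cone meets its kernel only in the zero section. Its image is an isotropic cone, so we have an operation
\[\Phi=\gys_{F_t}\circ r_*:C|_{X_0}\Rightarrow X_0 .\]
By Lemma \ref{glue} (1), $\Phi$ is independent of the lift and descends from the torsor.

\begin{theo}\label{residue}
Under Assumption \ref{ass}, let $\sigma$ be a cosection on $X$ satisfying \eqref{avoid}. Then
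\[\mathrm{Res}(\sigma)=\sqh(B)^{-1}\,\Phi(0^![C])\in\Omega_{vd}(X_0)\]
is independent of the resolution, and
\[[X]\virt=-\tfrac12\,\imath_*\mathrm{Res}(\sigma).\]
If $\sigma^2=0$, then $[X]\virt=0$ and the reduced class
\[[X]\virt_\redd=\sqh(B)^{-1}\,\Phi[C]\in\Omega_{vd+1}(X)\]
is independent of the resolution. It lifts the reduced cycle of \cite[Definition 8.7]{KP} whenever that is defined.
\end{theo}

\begin{proof}
A subbundle $V$ inside $C|_{X_0}$ maps isomorphically onto a subbundle of $F_t$. So \eqref{gen} gives
\begin{equation}\label{phi}
\Phi\langle V,\alpha\rangle=g_*\big(\sqh(V)\,\sqe(t_V^\perp/t_V)\,\alpha\big).
\end{equation}
Hence $\Phi$ satisfies Corollary \ref{red2}, and the proof of Lemma \ref{indep} gives both independence statements.

Let $\langle V,\alpha\rangle$ be a generator of $\Omega_*(C)$, with $V$ a bundle on $T'$. The nowhere vanishing section $t_V$ defines a morphism $T'\to\PP F_V$. Under it, $L$ becomes trivial and the equation of the quadric becomes $\sigma^2$. So $\jmath^!$ becomes $0^!$ and $\nu$ becomes $\nu_{-2}(0)=-\frac12$. By Proposition \ref{key},
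\[\sqe(F_V)\,\alpha=-\tfrac12\,\imath_*\sqe(t_V^\perp/t_V)\,0^!\alpha .\]
Since $0^!\langle V,\alpha\rangle=\langle V,0^!\alpha\rangle$, the formulas \eqref{gen} and \eqref{phi} give $\gys_F=-\frac12\,\imath_*\Phi\,0^!$. Applying this to $[C]$ proves the residue formula.

If $\sigma^2=0$, then $Z(\sigma)=\emptyset$ and $[X]\virt=0$ by Theorem \ref{main}. If $\sigma$ is also surjective, $r$ is the closed immersion by which the reduced cycle of \cite{KP} is defined.
\end{proof}

\section{Examples}\label{Sex}

In this section, we show that three natural strengthenings of Theorem \ref{main} are false, and that $Z(\sigma)$ can be smaller than $X(\sigma)$. In each example, $X$ is the zero scheme of an isotropic section $s$ of an $SO(2n)$-bundle $F$ on a smooth variety $M$. It carries the standard symmetric obstruction theory, with $B=T_M|_X$, $d=ds$ and $C=C_{X/M}$.

\begin{exam}[The boundary term is necessary]
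Let $X=M=\PP^1\times\PP^1-\Delta$, where $\Delta$ is the diagonal. Its Picard group is infinite cyclic, generated by $N=\sO(1,0)$, and $N^{-1}\cong\sO(0,1)$. Let $F=N\oplus N^{-1}$ with $N$ positive, and let $s=0$. Choose sections $a$ of $N$ and $b$ of $N^{-1}$ with divisors $\{0\}\times\PP^1$ and $\PP^1\times\{0\}$. These meet only on $\Delta$. So $t=(a,b)$ vanishes nowhere and $X(\sigma)=\emptyset$. Nevertheless,
\[[X]\virt=c_1(N)\ne0\quad\text{in }A_1(X)_\QQ .\]
Here $Z(\sigma)=\{ab=0\}$, and Theorem \ref{residue} reads $c_1(N)=\frac12([a=0]-[b=0])$.
\end{exam}

\begin{exam}[Pointwise surjectivity is not enough]
Let $M=\bbA^1$, let $F=\sO\oplus\sO$ be hyperbolic and let $s=(z^2,0)$. The section $t=(1,0)$ defines an isotropic cosection. At the only point $x$ of $X$, it is nonzero on the obstruction space $h^1(\bbE_\bullet|_x)=F_x$. But $C$ is the line spanned by $t$, with multiplicity $2$, so $[X]\virt=\pm2[x]\neq0$.
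\end{exam}

\begin{exam}[The coefficient ring is optimal]
Let $X=M=\PP^{2m}$ and $F=0$. Then $[X]\virt=\sqh(T_X)^{-1}[X]$. In K-theory $\sqh(V)=\sqrt{\det V}$, so the Todd genus of $[X]\virt$ is
\[\chi\big(\PP^{2m},\sO(-m-\tfrac12)\big)=\binom{m-\frac12}{2m}=\frac{(-1)^m}{2^{4m}}\binom{2m}{m}.\]
Its denominator is at least $2^{2m}$, whereas classes in $\Omega^\ZZ_*(X)$ have integral Todd genus.
\end{exam}

\begin{exam}[A reduced class for a non-surjective cosection]
Let $M=\bbA^2$, $V=\sO^{\oplus3}$ and $F=V\oplus V^\vee$ with $V$ positive. Let $s=(x^2,xy,y^2)\in H^0(V)$. Then $X$ is supported at the origin $o$, and $C$ is the quadric cone $\{v_1v_3=v_2^2\}\subset V_o$ with multiplicity $2$. The section $t=(0,1,0)$ of $V$ defines an isotropic cosection with $Z(\sigma)=\emptyset$.

Since $C_o$ spans $V_o$, \eqref{cone} shows that every section of $\ker d^\vee$ is orthogonal to $t$ at $o$. Thus $X(\sigma)\ne\emptyset$, and the reduced cycle of \cite{KP} is not defined. Theorem \ref{residue} does apply. The projection $C_o\to V_o/\langle t\rangle$ has degree $2$, so $[X]\virt_\redd=4[o]$.
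\end{exam}

\end{document}
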